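\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Radon-Nikodym estimates for Brownian LPP by coupling]{Radon-Nikodym estimates for inhomogeneous Brownian last passage percolation by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
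We give a short proof of a theorem of Tassopoulos and Sarkar: on compact intervals away from the origin, inhomogeneous Brownian last passage percolation across $m$ lines has a Radon-Nikodym derivative against the Wiener measure whose $L^p$ norm is $O_p(\e^{d_pm^2\log m})$ for every $p>1$. A bounded adapted drift makes the model coalesce with its stationary version, whose top line is a Brownian motion, and Girsanov's theorem bounds the cost of that drift. No transition density is needed. The argument improves the exponent to order $m\log m$, and the bound depends on the initial data only through its largest entry.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $B=(B_1,\ldots,B_m)$ be independent rate two Brownian motions started from the origin. For $k\le j$, the last passage percolation (\textbf{LPP}) value from $(0,j)$ to $(t,k)$ is
\begin{equation}\label{eq: lpp}
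B[(0,j)\to(t,k)]=\max_{0=t_{j+1}\le t_j\le\cdots\le t_k=t}\ \sum_{i=k}^{j}\big(B_i(t_i)-B_i(t_{i+1})\big).
\end{equation}
Given initial data $g_1\ge\cdots\ge g_m$, the \textbf{inhomogeneous Brownian LPP} (\textbf{BLPP}) is the process
\begin{equation}\label{eq: H}
H^g(t)=\max_{1\le j\le m}\big(g_j+B[(0,j)\to(t,1)]\big),\qquad t\ge0.
\end{equation}
It is the top line of \textbf{Brownian TASEP}, the system of $m$ Brownian particles started from $g$ in which each particle is reflected upwards off the one below.

Tassopoulos and Sarkar \cite[Theorems 1.1 and 7.9]{TS} showed that, on a compact interval away from the origin, the law of $H^g$ has a Radon-Nikodym derivative against the Wiener measure which lies in $L^{\infty-}=\bigcap_{p<\infty}L^p$, with $L^p$ norm $O_p(\e^{d_pm^2\log m})$. We give a short proof of their theorem, in the following stronger form.

\begin{theorem}[Radon-Nikodym derivative estimates]\label{thm: main}
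Let $m\ge1$, $g_1\ge\cdots\ge g_m$ and $0<\ell<r<\infty$. Let $\xi$ and $\mu$ be the laws on $[\ell,r]$ of $H^g$ and of a rate two Brownian motion started from the origin at time zero. Then $\xi\ll\mu$ and, for every $p>1$,
\begin{equation}\label{eq: main}
\norm{\frac{\diff\xi}{\diff\mu}}_{L^p(\mu)}\le m!\,\exp\left(\frac{p\,(50\,mr+2g_1^2)}{\ell}\right).
\end{equation}
In particular, the derivative is in $L^{\infty-}(\mu)$ and its $L^p$ norm is $O(\e^{2m\log m})$, hence $O(\e^{m^2\log m})$, with an implied constant depending only on $p,\ell,r$ and $g_1$.
\end{theorem}

The constants in \cite{TS} also depend on the interval and on the initial data; see the proof of Theorem 7.9 there and the remark after it. The dependence on $g_1$ cannot be removed, since for $m=1$ the norm equals $\exp((p-1)g_1^2/(4\ell))$.

The proof rests on a deterministic observation. Run two copies of Brownian TASEP with the same noise, from initial data $a\le g\le a+1$, and lower the upper copy at unit speed. The coordinatewise maximum of the two copies starts from $g$ and agrees with the lower copy from time one onwards. It is also itself a Brownian TASEP, driven by the original noise plus an adapted drift of size at most one. By Girsanov's theorem, an event after time one that is rare from $a$ is therefore rare from $g$. We then draw $a$ from an equilibrium in which the top line is exactly a Brownian motion. The factor $m!$ pays for the probability that $a\le g\le a+1$.

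\subsection{Organisation of the paper}
Section \ref{sec: notation} fixes notation. Section \ref{sec: prelim} recalls the three classical tools we use: Skorokhod's lemma, Burke's theorem and Girsanov's theorem. The observation above is Lemma \ref{lem: coalescence} in Section \ref{sec: coalescence}, and Theorem \ref{thm: main} is deduced from it in Section \ref{sec: estimates}. Section \ref{sec: applications} records some consequences. The Appendix contains the standard proof of the form of Burke's theorem that we need.

\subsection{Related work}
The absolute continuity $\xi\ll\mu$ is due to Sarkar and Vir\'ag \cite[Theorem 4.3]{SV}. The closest work is \cite{TS}, whose estimates are applied to the KPZ fixed point in \cite{TS2}. The proof in \cite{TS} starts from Warren's determinantal transition densities \cite{Warren}, bounds their ratios through integrals over the Gelfand-Tsetlin cone, and then compares Dyson Brownian motion with the Wiener measure. We use none of these steps. That route also produces pointwise bounds on the derivative along the way, which we do not pursue.

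The ingredients of our proof have earlier sources. Forcing two diffusions to meet by a drift, and paying for it with Girsanov's theorem, is the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}; see \cite{Wang11} for normally reflected diffusions. The resulting estimate \eqref{eq: harnack} is a Harnack inequality of the type introduced by Wang \cite{Wang97}, and integrating such an inequality against an invariant measure is a standard way to bound densities. Taking the maximum of two solutions is a classical device in proofs of pathwise uniqueness in one dimension \cite[Chapter IX, \S3]{RY}. The Brownian Burke theorem is due to Harrison and Williams \cite{HW}, and O'Connell and Yor \cite{OY} applied it to BLPP. Comparison with a stationary model was used to study the local Brownian behaviour of LPP in, for example, \cite{CP,BBS}. Our contribution is the explicit coupling for one-sided reflections in Lemma \ref{lem: coalescence} and its use to prove Theorem \ref{thm: main}.

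\section{Notation}\label{sec: notation}

A Brownian motion has \textit{rate} $v$ if its variance at time $t$ is $vt$. Unless we say otherwise, Brownian motions have rate two and start from the origin.

We write $x\vee y=\max\{x,y\}$, $x_+=x\vee0$ and $\R^m_\ge=\{x\in\R^m:x_1\ge\cdots\ge x_m\}$. For vectors, inequalities, maxima and addition of a scalar are understood coordinatewise. The space of continuous paths $w:[0,\infty)\to\R^m$ with $w(0)=0$ is denoted by $C_0^m$. If $A$ is a set of paths on an interval, then $X\in A$ means that the restriction of $X$ to that interval lies in $A$.

\section{Preliminaries}\label{sec: prelim}

\subsection{Skorokhod reflection}
For $g\in\R^m_\ge$ and $w\in C_0^m$, define last passage values across $w$ as in \eqref{eq: lpp}, and define the path $\Gamma(g,w)$ in $\R^m$ by
\[
\Gamma_k(g,w)(t)=\max_{k\le j\le m}\big(g_j+w[(0,j)\to(t,k)]\big),\qquad 1\le k\le m.
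\]
Thus $\Gamma(g,B)$ is Brownian TASEP and $H^g=\Gamma_1(g,B)$. The restriction of $\Gamma(g,w)$ to $[0,t]$ is a continuous function of $g$ and $w|_{[0,t]}$. Moreover, $\Gamma(g,w)$ is non-decreasing in $g$, and $\Gamma(g+c,w)=\Gamma(g,w)+c$ for $c\in\R$.

Maximising last over $s=t_{k+1}$ in \eqref{eq: lpp} shows that $X=\Gamma(g,w)$ satisfies $X_m=g_m+w_m$ and
\begin{equation}\label{eq: recursion}
X_k(t)=g_k+w_k(t)+\max_{0\le s\le t}\big(X_{k+1}(s)-g_k-w_k(s)\big)_+,\qquad k<m.
\end{equation}
This recursion gives the following characterisation.

\begin{lemma}[Skorokhod]\label{lem: skorokhod}
The path $\Gamma(g,w)$ is the unique continuous $\R^m_\ge$-valued path of the form $X=g+w+L$, where $L_m\equiv0$ and, for $k<m$, the function $L_k$ is non-decreasing, $L_k(0)=0$, and $\diff L_k$ gives no mass to $\{t:X_k(t)>X_{k+1}(t)\}$.
\end{lemma}

\begin{proof}
Let $y$ be continuous with $y(0)\ge0$. Skorokhod's lemma \cite[Chapter VI, Lemma 2.1]{RY} states that $\lambda(t)=\max_{s\le t}(-y(s))_+$ is the only continuous non-decreasing function such that $\lambda(0)=0$, $y+\lambda\ge0$, and $\diff\lambda$ gives no mass to $\{y+\lambda>0\}$. Apply it to $y=g_k+w_k-X_{k+1}$ for $k=m-1,\ldots,1$, and compare with \eqref{eq: recursion}.
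\end{proof}

\subsection{Burke's theorem}
The next lemma is the output theorem for a single Brownian queue in equilibrium; see \cite{HW} and \cite[Section 2]{OY}. Its short proof is recalled in the Appendix.

\begin{lemma}[Burke]\label{lem: burke}
Let $Y$ and $\beta$ be Brownian motions and let $E$ be an exponential random variable of mean one, all independent. Then
\[
R(t)=\beta(t)-2t+\max_{0\le s\le t}\big(Y(s)-E-\beta(s)+2s\big)_+
\]
is a Brownian motion.
\end{lemma}

To iterate it, take independent mean one exponential variables $E_1,\ldots,E_{m-1}$, independent of $B$. Define the \textbf{stationary} initial data $G$ and environment $W$ by
\begin{equation}\label{eq: stationary}
G_k=-(E_1+\cdots+E_{k-1}),\qquad W_k(t)=B_k(t)-2t\,\one\{k<m\},\qquad 1\le k\le m.
\end{equation}

\begin{corollary}\label{cor: stationary}
The process $\Gamma_1(G,W)$ is a Brownian motion.
\end{corollary}

\begin{proof}
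Put $Y_k=\Gamma_k(G,W)-G_k$, so that $Y_m=B_m$. By \eqref{eq: recursion}, for $k<m$ the process $Y_k$ is the process $R$ of Lemma \ref{lem: burke} built from $(Y_{k+1},B_k,E_k)$. These three are independent, because $Y_{k+1}$ involves only the $B_j$ and $E_j$ with $j>k$. By downward induction every $Y_k$ is a Brownian motion. Finally, $G_1=0$.
\end{proof}

\subsection{Girsanov's theorem}
We use Girsanov's theorem only through the following inequality.

\begin{lemma}[Cost of a drift]\label{lem: girsanov}
Let $u$ be an $\R^m$-valued process, progressively measurable in the filtration of $B$, with $\int_0^r|u|^2\diff t\le\kappa$ for a constant $\kappa$. Put $\tilde B(t)=B(t)-\int_0^tu\diff s$. Then, for every $q>1$ and every Borel set $F\subseteq C([0,r],\R^m)$,
\[
\PP(B\in F)\le\big(\e^{q\kappa/4}\,\PP(\tilde B\in F)\big)^{1-1/q}.
\]
\end{lemma}

\begin{proof}
Let $M_u=\exp\big(\frac12\int_0^ru\cdot\diff B-\frac14\int_0^r|u|^2\diff t\big)$. By Novikov's criterion and Girsanov's theorem \cite[Chapter VIII, \S1]{RY}, we have $\E M_u=\E M_{qu}=1$, and the law of $\tilde B$ on $[0,r]$ under $M_u\diff\PP$ is that of $B$ under $\PP$. Since $M_u^q\le\e^{q(q-1)\kappa/4}M_{qu}$, H\"older's inequality gives
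\[
\PP(B\in F)=\E\big[M_u\one\{\tilde B\in F\}\big]\le\e^{(q-1)\kappa/4}\,\PP(\tilde B\in F)^{1-1/q}.\qedhere
\]
\end{proof}

\section{Brownian TASEP: coalescence by a bounded drift}\label{sec: coalescence}

In this section we show that a bounded change in the initial data can be undone in unit time by a bounded drift. The statement involves no randomness.

\begin{lemma}[Coalescence]\label{lem: coalescence}
Let $w\in C_0^m$ and let $a,g\in\R^m_\ge$ satisfy $a\le g\le a+1$. Define
\[
U(t)=\Gamma(g,w)(t)-t,\qquad V(t)=\Gamma(a,w)(t),\qquad h_k(t)=\int_0^t\one\{U_k(s)>V_k(s)\}\diff s.
\]
Then $\Gamma(g,w-h)=U\vee V$. In particular, $\Gamma(g,w-h)(t)=\Gamma(a,w)(t)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: skorokhod},
\[
U_k(t)=g_k+w_k(t)-t+L^U_k(t),\qquad V_k(t)=a_k+w_k(t)+L^V_k(t),
\]
where $L^U_k$ and $L^V_k$ are continuous, non-decreasing and zero at time zero, and $L^U_m=L^V_m\equiv0$. For $k<m$, the measure $\diff L_k^U$ gives no mass to $\{U_k>U_{k+1}\}$, and $\diff L^V_k$ gives no mass to $\{V_k>V_{k+1}\}$.

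The path $w_k$ cancels in $D_k=U_k-V_k$, so $D_k$ is continuous and of locally bounded variation. Hence
\[
D_k(t)_+=D_k(0)_++\int_0^t\one\{D_k>0\}\diff D_k.
\]
(Apply the chain rule to the $C^1$ function $x\mapsto\int_0^x\min\{ny_+,1\}\diff y$ and let $n\to\infty$, using dominated convergence.) Put $Z=U\vee V$. Since $Z_k=V_k+(D_k)_+$ and $D_k(0)=g_k-a_k\ge0$, we obtain
\[
Z_k=g_k+(w_k-h_k)+L_k,\qquad L_k(t)=\int_0^t\one\{U_k>V_k\}\diff L_k^U+\int_0^t\one\{U_k\le V_k\}\diff L_k^V.
\]

We now check the conditions of Lemma \ref{lem: skorokhod}. The path $Z$ is continuous and $\R^m_\ge$-valued because $U$ and $V$ are. Each $L_k$ is non-decreasing with $L_k(0)=0$, and $L_m\equiv0$. Consider a time at which $Z_k>Z_{k+1}$. If $U_k>V_k$ at that time, then $U_k=Z_k>U_{k+1}$. If $U_k\le V_k$, then $V_k=Z_k>V_{k+1}$. So neither part of $\diff L_k$ gives mass to $\{Z_k>Z_{k+1}\}$, and therefore $Z=\Gamma(g,w-h)$.

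Finally, $g\le a+1$ gives $U(t)\le V(t)+1-t$, so $Z(t)=V(t)$ for $t\ge1$.
\end{proof}

\section{Inhomogeneous BLPP: comparison with the Wiener measure}\label{sec: estimates}

In this section we prove Theorem \ref{thm: main}. By Brownian scaling, the bijection $f\mapsto\ell^{-1/2}f(\ell\,\cdot)$ carries the measures $\xi,\mu$ for the parameters $(g,\ell,r)$ to those for $(g/\sqrt\ell,1,r/\ell)$. Both sides of \eqref{eq: main} are unchanged, so we assume throughout this section that $\ell=1<r$.

The first proposition combines the coupling with the stationary model.

\begin{proposition}\label{prop: comparison}
Let $g\in\R^m_\ge$ with $g_1=0$. For every $q>1$ and every Borel set $A\subseteq C([1,r])$,
\[
\PP(H^g\in A)\le m!\,\e^{|g_m|+4qmr}\,\mu(A)^{1-1/q}.
\]
\end{proposition}

\begin{proof}
Let $G$ and $W$ be as in \eqref{eq: stationary}. Fix a deterministic $a\in\R^m_\ge$ with $a\le g\le a+1$, and apply Lemma \ref{lem: coalescence} with $w=W$. Then
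\[
W(t)-h(t)=B(t)-\int_0^tu\diff s,\qquad u_k=2\cdot\one\{k<m\}+\one\{U_k>V_k\}\in[0,3].
\]
The processes $U$ and $V$ are continuous and adapted, so $u$ is progressively measurable. On $[1,r]$ we have $\Gamma_1(g,W-h)=\Gamma_1(a,W)$. Lemma \ref{lem: girsanov}, with $\kappa=9mr$ and $F=\{w:\Gamma_1(g,w)\in A\}$, therefore gives
\begin{equation}\label{eq: harnack}
\PP(H^g\in A)^{q/(q-1)}\le\e^{9qmr/4}\,\PP\big(\Gamma_1(a,W)\in A\big).
\end{equation}
Integrate over all such $a$ against the law of $G$, which is independent of $W$. By Corollary \ref{cor: stationary},
\begin{equation}\label{eq: integrated}
\PP(G\le g\le G+1)\;\PP(H^g\in A)^{q/(q-1)}\le\e^{9qmr/4}\,\mu(A).
\end{equation}

It remains to bound the first factor from below. Put $x_k=E_k-(g_k-g_{k+1})$, so that $g_k-G_k=x_1+\cdots+x_{k-1}$. Then $G\le g\le G+1$ whenever $x_1,\ldots,x_{m-1}$ are non-negative with sum at most one. This simplex has volume $1/(m-1)!$, and on it the joint density of the $x_k$ is $\exp(-|g_m|-\sum_kx_k)$. Hence
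\[
\PP(G\le g\le G+1)\ge\frac{\e^{-|g_m|-1}}{(m-1)!},
\]
which also holds trivially for $m=1$. Insert this in \eqref{eq: integrated}, raise to the power $1-1/q$, and use $1+9qmr/4\le4qmr$.
\end{proof}

This already suffices for the theorem of \cite{TS}, whose constants depend on all of $g$. To remove the dependence on $g_m$, we use the fact that lines which start very low seldom affect the top line.

\begin{proposition}\label{prop: uniform}
Let $g\in\R^m_\ge$ with $g_1=0$. For every $q>2$ and every Borel set $A\subseteq C([1,r])$,
\[
\PP(H^g\in A)\le2\,m!\,\e^{8qmr}\,\mu(A)^{1-2/q}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop: comparison} we may assume $\mu(A)>0$. Set
\[
K=4qmr+\frac1q\log\frac1{\mu(A)},\qquad g'=g\vee(-K),\qquad S=2\sum_{k=1}^m\max_{[0,r]}|B_k|.
\]
By \eqref{eq: lpp}, $B[(0,j)\to(t,1)]\le B_1(t)+S$ for all $j$ and all $t\le r$. So on the event $\{S\le K\}$, a term of \eqref{eq: H} with initial value at most $-K$ does not exceed the first term $B_1(t)$. On this event, therefore, $H^g=H^{g'}$ on $[0,r]$.

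By the reflection principle, the maxima of $B_1$ and of $-B_1$ on $[0,r]$ both have the law of $|B_1(r)|$. Thus
\[
\E\,\e^{qS}\le\big(2\,\E\,\e^{2q|B_1(r)|}\big)^m\le\big(4\e^{4q^2r}\big)^m,
\]
and Markov's inequality gives $\PP(S>K)\le4^m\mu(A)$. Applying Proposition \ref{prop: comparison} to $g'$, we find
\[
\PP(H^g\in A)\le4^m\mu(A)+m!\,\e^{K+4qmr}\mu(A)^{1-1/q}=4^m\mu(A)+m!\,\e^{8qmr}\mu(A)^{1-2/q}.
\]
The first term on the right is at most the second.
\end{proof}

We now restore $g_1$ and pass from probabilities of events to $L^p$ norms.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $q=6p$ and let $A\subseteq C([1,r])$ be Borel. Lemma \ref{lem: girsanov} in dimension one, with $u=g_1\one_{[0,1]}$, gives
\[
\mu(A-g_1)=\PP(g_1+B_1\in A)\le\e^{qg_1^2/4}\mu(A)^{1-1/q}.
\]
Now $\xi(A)=\PP(H^{g-g_1}\in A-g_1)$ and $(1-1/q)(1-2/q)\ge1-1/(2p)$. Proposition \ref{prop: uniform} therefore yields
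\begin{equation}\label{eq: sets}
\xi(A)\le C\mu(A)^{1-1/(2p)},\qquad C=2\,m!\,\exp\big(48pmr+2pg_1^2\big).
\end{equation}
In particular $\xi\ll\mu$. Let $f=\diff\xi/\diff\mu$. Since $x\,\mu(f>x)\le\xi(f>x)$, taking $A=\{f>x\}$ in \eqref{eq: sets} gives $\mu(f>x)\le(C/x)^{2p}$ for all $x>0$. Hence
\[
\int f^p\diff\mu\le C^p+\int_C^\infty px^{p-1}(C/x)^{2p}\diff x=2C^p.
\]
So $\norm{f}_{L^p(\mu)}\le2C$, and \eqref{eq: main} follows because $4\le\e^{2pmr}$. The last assertion of the theorem holds because $m!\le\e^{m\log m}$ and, for each $c$, the quantity $cm-m\log m$ is bounded above in $m$.
\end{proof}

\section{Applications and remarks}\label{sec: applications}

\subsection{Spatial increments}
The process $H^g(\ell+\cdot)-H^g(\ell)$ on $[0,r-\ell]$ does not change when a constant is added to $g$, so we may take $g_1=0$. Its Radon-Nikodym derivative against Brownian motion is the conditional expectation of $\diff\xi/\diff\mu$ given the increments. By Jensen's inequality, its $L^p$ norm is at most $m!\,\e^{50pmr/\ell}$ for \emph{all} initial data.

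\subsection{BLPP of random depth}
Suppose that $m$ and $g$ are random, and that the pair is independent of the Brownian motions $B_1,B_2,\ldots$. Average \eqref{eq: sets} over $(m,g)$ and repeat the last step of the proof. This bounds the $L^p$ norm of the derivative by the expectation of the right-hand side of \eqref{eq: main}. That expectation is finite for every $p$ under the hypotheses of \cite[Theorem 8.1]{TS}, so we recover that result as well.

\subsection{Homogeneous initial data}
For $g=0$, the process $H^g$ has the law of the top line of Dyson Brownian motion. In this case \cite[Theorem 4.2]{TS} asserts a lower bound $c_p\e^{d_pm^2}$ on the $L^p$ norm for large $p$, which is incompatible with \eqref{eq: main}. The discrepancy arises at the start of the proof given there. The density of the top line is written as an expectation over the other $m-1$ lines, and the $p$-th power is then moved inside this expectation with an equality sign. Jensen's inequality gives only an upper bound at that step, so the quantity subsequently bounded from below is the norm of the density of the whole ensemble. The main theorem of \cite{TS} does not rely on that lower bound.

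\section{Appendix}

For completeness we prove Lemma \ref{lem: burke}, by the classical time reversal argument (see \cite{OY}).

\begin{proof}[Proof of Lemma \ref{lem: burke}]
The processes $N=\beta-Y$ and $\Sigma=\beta+Y$ are rate four Brownian motions, and $N,\Sigma,E$ are independent. Write $R(t)=\beta(t)-2t+L(t)$ and put
\[
Q(t)=E+N(t)-2t+L(t),\qquad \tilde N(t)=Q(t)-Q(0)-2t+L(t).
\]
Then $R=(\Sigma+\tilde N)/2$. The process $\tilde N$ is a function of $(E,N)$, hence independent of $\Sigma$. So it suffices to show that $\tilde N$ is a rate four Brownian motion.

By Skorokhod's lemma, $Q$ is a rate four Brownian motion with drift $-2$, reflected at zero. Its generator is $2f''-2f'=2\e^{x}(\e^{-x}f')'$ with boundary condition $f'(0)=0$. This one-dimensional diffusion is reversible with respect to its speed measure $\e^{-x}\diff x$, which is the law of $Q(0)$. Hence, for each $T>0$, the processes $Q$ and $Q(T-\cdot)$ have the same law on $[0,T]$.

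Tanaka's formula and the occupation times formula \cite[Chapter VI, \S1]{RY} give, almost surely,
\[
L(t)=\lim_{\epsilon\downarrow0}\frac2\epsilon\int_0^t\one\{Q(s)<\epsilon\}\diff s.
\]
Thus $N(t)=Q(t)-Q(0)+2t-L(t)$ is a measurable functional of $Q$. Applied to $Q(T-\cdot)$, the same functional gives
\[
Q(T-t)-Q(T)+2t-\big(L(T)-L(T-t)\big)=\tilde N(T-t)-\tilde N(T).
\]
This process is therefore a rate four Brownian motion on $[0,T]$. Reversing its increments shows that $\tilde N$ is one too, and $T$ was arbitrary.
\end{proof}

\end{document}
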